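\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\RR}{\mathcal R}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks
\title{Complete classification of the Hopf bifurcations and sharp onset of oscillations in the FitzHugh--Rinzel system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The FitzHugh--Rinzel system with a general cubic current is studied, with no smallness assumption on its time scales. One explicit number decides whether a Hopf bifurcation is supercritical or subcritical. Wherever the first Lyapunov coefficient vanishes, the second is proved to be negative. Hence at most two limit cycles bifurcate from a Hopf point, and this bound is attained. A global alternative is also proved: either the system has a Hopf bifurcation for some applied current, or every solution tends to a critical point for every applied current.
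\end{abstract}

\noindent\textbf{Keywords} FitzHugh--Rinzel model, Hopf bifurcations, Bautin bifurcation, Limit cycles, Global stability

\section{Introduction}

A neuron responds to a steady stimulus by resting, by firing regularly or by firing in bursts. The FitzHugh--Nagumo (FHN) system is a planar simplification of the Hodgkin--Huxley equations that reproduces the first two responses. Adding a slow current gives the FitzHugh--Rinzel (FHR) system, which also reproduces the third \cite{Rinzel}. We take it in the general form of \cite{DA}:
\begin{equation}\label{fhr}
\left\{\begin{aligned}
\dot U&=f(U)-W+Y+I,\qquad f(U)=-aU+(a+1)U^2-U^3/k,\\
\dot W&=\varepsilon(-\beta W+c+U),\\
\dot Y&=\delta(-U+h-dY).
\end{aligned}\right.
\end{equation}
Here $U$ is the membrane potential, $W$ the recovery variable, $Y$ the slow current and $I$ the stimulus. The classical model has $a=-1$ and $k=3$. Throughout, $\varepsilon,\delta,k>0$, the constants $a,c,h,I$ are real, and
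\[\eta=\varepsilon\beta,\qquad \gamma=\delta d.\]

For the classical model, Rionero \cite{Rionero} obtained absorbing sets, criteria for oscillatory instability and the frequency at onset. De Angelis \cite{DA} treated arbitrary $a$, with $k=3$. She gave sufficient conditions for linear stability, and for the occurrence of imaginary eigenvalues as the critical point or $-\eta$ varies. Absorbing sets for the general model are in \cite{DA2}, and an extension with magnetic flux is in \cite{DA3}. For particular parameter values, Hopf points are located in \cite{Mondal,Ambrosio}. Amplitude equations near them are derived in \cite{Mondal}, and a periodic solution is obtained in \cite{Ambrosio} by slow--fast arguments.

A spectral criterion does not say how many cycles are born or whether they are stable. Nor does it exclude large oscillations when there is no Hopf point. For the planar FHN system, degenerate Hopf points were studied in \cite{RGG}, and Ringkvist and Zhou \cite{RZ} proved that the largest number of cycles bifurcating from the unique critical point is two. We know of no corresponding result for \eqref{fhr}.

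The aim of this paper is to settle these questions for \eqref{fhr}. Section 2 recalls the tools, and Section 3 gives the linear threshold. Section 4 contains the main result, Theorem \ref{main}, which classifies all Hopf points and gives the sharp bound of two cycles. Section 5 treats bifurcations driven by the critical point, and gives a necessary and sufficient condition for \eqref{fhr} to oscillate for some $I$. Section 6 treats bifurcations driven by $-\eta$, which turn out to be always supercritical.

\section{Some premises}

Three standard facts will be used.

\emph{The Li\'enard--Chipart criterion.} The roots of $\lambda^3+A_1\lambda^2+A_2\lambda+A_3$ all have negative real part if and only if $A_1>0$, $A_3>0$ and $A_0:=A_1A_2-A_3>0$.

\emph{The invariance principle.} If a $C^1$ function $V$ satisfies $\dot V\le0$, then the limit set of a bounded forward orbit is compact, connected and invariant, and $\dot V=0$ on it.

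\emph{Centre manifold reduction} \cite{Kuz,GS}. Let a critical point of an analytic system have eigenvalues $\pm i\omega$ and $-\nu$, with $\omega,\nu>0$. For nearby parameters, all periodic orbits close to the point lie on an attracting two-dimensional manifold and have period close to $2\pi/\omega$. Their stability, and that of the point, is decided on this manifold.

Suppose also that the real part of the complex pair has positive derivative with respect to a parameter $r$. Then the displacement of the return map, divided by the amplitude, increases with $r$. So, if the small cycles are given by
\begin{equation}\label{branch}
r=\RR(\tau)=r_1\tau+r_2\tau^2+\cdots,
\end{equation}
where $\sqrt\tau$ measures the amplitude, the displacement has the sign of $r-\RR(\tau)$. A cycle is therefore asymptotically stable if $\RR'(\tau)>0$ and unstable if $\RR'(\tau)<0$. The first Lyapunov coefficient is a negative multiple of $r_1$. When it vanishes, the second is a negative multiple of $r_2$.

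\section{Mathematical model}

Let $\bar C=(\bar U,\bar W,\bar Y)$ be a critical point, and set
\begin{equation}\label{Rb}
b=a+1-\frac{3\bar U}{k},\qquad M=\max f'=\frac{k(a+1)^2}{3}-a,\qquad R=f'(\bar U)=M-\frac{kb^2}{3}.
\end{equation}
For $k=3$, $R$ is the bifurcation parameter $-\Gamma$ of \cite{DA}. Write $(\varepsilon_1,\eta_1)=(\varepsilon,\eta)$ and $(\varepsilon_2,\eta_2)=(\delta,\gamma)$. The perturbations $u=U-\bar U$, $z_1=(W-\bar W)/\varepsilon$, $z_2=(\bar Y-Y)/\delta$ satisfy
\begin{equation}\label{pert}
\dot u=F(u)-\sum_j\varepsilon_jz_j,\qquad \dot z_j=u-\eta_jz_j,\qquad F(u)=Ru+bu^2-\frac{u^3}{k}.
\end{equation}
The spectral polynomial is
\[
\mathcal P(\lambda)=(\lambda-R)(\lambda+\eta)(\lambda+\gamma)+\varepsilon(\lambda+\gamma)+\delta(\lambda+\eta),
\]
with coefficients
\begin{equation}\label{Ak}
A_1=\eta+\gamma-R,\quad A_2=\varepsilon+\delta+\eta\gamma-(\eta+\gamma)R,\quad A_3=\varepsilon\gamma+\delta\eta-\eta\gamma R.
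\end{equation}

Let $\omega>0$. Divide $\mathcal P(i\omega)$ by $(i\omega+\eta)(i\omega+\gamma)$ and separate real and imaginary parts. This shows that $i\omega$ is an eigenvalue if and only if
\begin{equation}\label{hopf}
p_1+p_2=1,\qquad R=R_H:=p_1\eta+p_2\gamma,\qquad\text{where } p_j=\frac{\varepsilon_j}{\eta_j^2+\omega^2}.
\end{equation}
The first equation has at most one positive root, given by
\[
2\omega^2=\varepsilon+\delta-\eta^2-\gamma^2+\sqrt{(\varepsilon-\eta^2-\delta+\gamma^2)^2+4\varepsilon\delta}.
\]
The third eigenvalue is then $-\nu$, where $\nu=\eta+\gamma-R_H=p_2\eta+p_1\gamma$.

We call $\bar C$ a \emph{Hopf point} if \eqref{hopf} holds and $\nu>0$. The condition $\nu>0$ is automatic when $\eta,\gamma>0$. Since $(\nu-\eta)(\gamma-\nu)=p_1p_2(\gamma-\eta)^2\ge0$, the constants
\begin{equation}\label{const}
\begin{gathered}
\alpha=1+\frac{(\nu-\eta)(\gamma-\nu)}{\nu^2+\omega^2},\qquad \rho=1-\frac1\alpha,\qquad \mu=\frac\nu\omega,\qquad m=\mu^2,\\
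q=\frac{\rho}{m+4},\qquad B=\rho+\frac{\eta\gamma}{\alpha\omega^2},\qquad \sigma=\frac B\mu,\qquad K=(1+2q)B-(3m+8)q
\end{gathered}
\end{equation}
satisfy $0\le\rho<1$. They depend only on $\varepsilon,\delta,\eta,\gamma$. Partial fractions give
\begin{equation}\label{G}
G(\lambda):=\frac\omega\alpha\,\frac{(\omega\lambda+\eta)(\omega\lambda+\gamma)}{\mathcal P(\omega\lambda)|_{R=R_H}}=\frac{\lambda+\sigma}{\lambda^2+1}-\frac{\rho}{\lambda+\mu}.
\end{equation}
The residue of $G$ at $i$ is $(1-i\sigma)/2$. Differentiating $\mathcal P(\lambda)=0$ therefore shows that the eigenvalue through $i\omega$ satisfies
\begin{equation}\label{trans}
\Re\frac{d\lambda}{dR}\Big|_{R=R_H}=\frac\alpha2>0.
\end{equation}

The following statement puts the linear criteria of \cite{Rionero,DA} in necessary and sufficient form.

\begin{theorem}\label{lin}
Let $\eta,\gamma>0$, and set
\[\Theta=\frac{\varepsilon}{\eta^2}+\frac{\delta}{\gamma^2},\qquad R_S=\frac\varepsilon\eta+\frac\delta\gamma .\]
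If $\Theta\le1$, there is no Hopf point, and $\bar C$ is linearly asymptotically stable if and only if $R<R_S$. If $\Theta>1$, then $0<R_H<R_S$, and $\bar C$ is linearly asymptotically stable if and only if $R<R_H$.
\end{theorem}

\begin{proof}
The sum $p_1+p_2$ decreases from $\Theta$ to $0$ as $\omega$ grows, so $\omega$ exists exactly when $\Theta>1$. In that case $R_S=\sum p_j(\eta_j+\omega^2/\eta_j)>R_H$. At $R=0$ we have $A_1,A_3>0$ and $A_0=\eta\varepsilon+\gamma\delta+\eta\gamma(\eta+\gamma)>0$. The spectrum meets the imaginary axis only at $R=R_S$ and $R=R_H$. The crossing at $R_H$ is to the right by \eqref{trans}, and $A_3\le0$ for $R\ge R_S$.
\end{proof}

\section{Limit cycles bifurcating from a Hopf point}

In this section no sign is imposed on $\eta$ or $\gamma$. A cycle is called \emph{small} if it lies in a fixed, sufficiently small neighbourhood of the Hopf point. All the parameters of \eqref{fhr} may be perturbed.

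\begin{theorem}\label{main}
Let $\bar C$ be a Hopf point of \eqref{fhr}, and let
\begin{equation}\label{chi}
\chi=\frac{2\alpha K\,(M-R_H)}{\nu}.
\end{equation}
For all sufficiently close parameter values the following hold.
\begin{enumerate}
\item[(i)] If $\chi<1$, the bifurcation is supercritical. There is exactly one small cycle for $R>R_H$, and it is asymptotically stable. There is none for $R\le R_H$.
\item[(ii)] If $\chi>1$, the bifurcation is subcritical. There is exactly one small cycle for $R<R_H$, and it is unstable. There is none for $R\ge R_H$.
\item[(iii)] If $\chi=1$, the first Lyapunov coefficient vanishes and the second is negative. There are at most two small cycles. Arbitrarily small changes of $\bar U$ and of one of $a,k$ produce exactly two: an unstable inner cycle and a stable outer one, around a stable critical point.
\end{enumerate}
The Hopf point itself is asymptotically stable if $\chi\le1$ and unstable if $\chi>1$.
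\end{theorem}

We compute $r_1$ and $r_2$ in \eqref{branch} by harmonic balance, a method applied to Hopf bifurcations in \cite{Allwright,MC}. The main difficulty is the sign of $r_2$, which must be found on the whole set $r_1=0$.

\subsection{The branch of cycles}

Regard $R$ and $b$ as independent parameters, measure time in units of $1/\omega$, and put
\[
(r,\hat b,\kappa)=\frac\alpha\omega\Big(R-R_H,\;b,\;\frac1k\Big),\qquad n=ru+\hat bu^2-\kappa u^3 .
\]
Consider a periodic solution $u=\sum u_je^{ij\Omega t}$ with $\Omega$ near $1$, and shift time so that $u_1=A\ge0$. Let $n_j$ be the Fourier coefficients of $n$. Eliminating $z_1,z_2$ turns \eqref{pert} into the equivalent system
\begin{equation}\label{hb}
u_j=G(ij\Omega)\,n_j\quad(j\ne\pm1),\qquad n_1=A/G(i\Omega).
\end{equation}

The multipliers $G(ij\Omega)$, $j\neq\pm1$, are uniformly bounded and analytic in $\Omega$. So the implicit function theorem, in the algebra of absolutely summable sequences, solves the first group of equations uniquely and analytically in $A$, $\Omega$ and the parameters. One has $u_0=O(A^2)$ and $u_j=O(A^{|j|})$. A shift by half a period shows that $u_j$ has the parity of $j$ as a function of $A$. Hence $D:=n_1/A=r+O(\tau)$ is analytic in $\tau=A^2$.

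Near $\lambda=i$,
\[
G(\lambda)=\frac{1-i\sigma}{2(\lambda-i)}+G_*+O(\lambda-i),\qquad G_*=\frac{\sigma-i}{4}-\frac{\rho}{\mu+i}.
\]
The last equation of \eqref{hb} thus reads
\begin{equation}\label{red}
2i(\Omega-1)=(1-i\sigma)\big(D+G_*D^2+O(D^3)\big).
\end{equation}
Its real and imaginary parts can be solved for $r=\RR(\tau)$ and $\Omega=1+\Omega_1\tau+\cdots$, analytically in $\tau$ and in the other parameters. The small cycles correspond one to one to the small positive roots of $\RR(\tau)=r$.

Put $\Lambda(Z)=\Re[(1-i\sigma)Z]$, $s=1-3q$, and
\[
g=G(0),\qquad G_2=G(2i)=-(x+iy),\qquad G_3=G(3i)=-(x_3+iy_3),\qquad v=\sigma y .
\]
By \eqref{G},
\begin{equation}\label{vals}
\begin{gathered}
\mu g=B-q(m+4),\qquad \mu x=\frac B3+qm,\qquad y=\frac{2s}{3},\\
\mu x_3=\frac B8+qm-\frac{5qm}{m+9},\qquad y_3=\frac38-\frac{4q}{3}-\frac{5qm}{3(m+9)}.
\end{gathered}
\end{equation}
To leading order $u_0=2\hat bg\tau$ and $u_2=\hat bG_2\tau$. Therefore $D=r+D_1\tau+\cdots$, with $D_1=\hat b^2(4g+2G_2)-3\kappa$. By \eqref{vals}, $\mu(4g-2x-2v)=2K$. The real part of \eqref{red} and \eqref{Rb} now give
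\begin{equation}\label{r1}
r_1=-\Lambda(D_1)=3\kappa-\frac{2K\hat b^2}{\mu}=3\kappa\Big(1-\frac{2\alpha K(M-R)}{\nu}\Big).
\end{equation}

\subsection{The second coefficient}

Suppose $r_1=0$. Then $K>0$ and $\hat b\ne0$. Rescaling $u$ multiplies $r_2$ by a positive number, so we may take $\hat b=1$, and then $\mu\kappa=2K/3$. Define
\begin{align*}
H&=(1+3q)B-6q,\qquad N=(1+q)B-4q,\\
\Pi&=(1+67q-170q^2)B^3+(2-194q+324q^2)B^2+(136q-48q^2)B-160q^2,\\
J&=s\big[10(3-10q)-(7-58q)B\big]+9s(m+B^2)\Big[\frac{s(B-1)}{m+1}+\frac{B+2}{m+4}\Big]\\
&\quad-\frac{15N\big[(B+3)N+4sB\big]-5sm\big[(5+q)B+3-25q\big]}{m+9}.
\end{align*}

\begin{lemma}\label{formula}
If $r_1=0$ and $\hat b=1$, then
\begin{equation}\label{r2}
\tfrac{27}{16}\,\mu^3r_2=10K^3-\tfrac52HK^2+q(\Pi+mJ).
\end{equation}
\end{lemma}

\begin{proof}
Here $r=O(\tau^2)$ and $D_1=2y(\sigma-i)$, so \eqref{red} gives $\Omega_1=-y(1+\sigma^2)$. With $w=G_3(2G_2-\kappa)$, equations \eqref{hb} give $u_3=wA^3+O(A^5)$ and, up to $O(\tau^3)$,
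\begin{align*}
u_0&=2g\tau+g\big(4g^2+2|G_2|^2-12\kappa g-6\kappa\Re G_2\big)\tau^2,\\
u_2&=G_2\tau+\big[G_2(4gG_2+2w-6\kappa g-6\kappa G_2)+2i\Omega_1G'(2i)\big]\tau^2,\\
D&=r+2u_0+2u_2+2u_3\bar u_2/A-\kappa\big(3\tau+3u_0^2+6|u_2|^2+6u_0u_2+3Au_3\big).
\end{align*}
So $D=r+D_1\tau+D_2\tau^2+O(\tau^3)$, where
\begin{align*}
D_2={}&8g^3-36\kappa g^2-12\kappa g(\Re G_2+2G_2)+(4g-6\kappa)(|G_2|^2+2G_2^2)\\
&+w(4G_2+2\bar G_2-3\kappa)+4i\Omega_1G'(2i).
\end{align*}
By \eqref{red}, $-r_2=\Lambda(D_2+G_*D_1^2)$. Put
\[X=\kappa+2x,\qquad T_2=\Lambda(iG'(2i)),\qquad T_1=\Re[(1+i\sigma)G_*].\]
Since $w(4G_2+2\bar G_2-3\kappa)=G_3(X+2iy)(3X+2iy)$, we obtain $-r_2=L_3+L_1$, with
\begin{align*}
L_3={}&8g^3-36\kappa g^2+12\kappa g(3x+2v)+(4g-6\kappa)(3x^2+4xv)\\
&-3X^2(x_3+\sigma y_3)-8vXx_3-4y\sigma^2(T_2+yT_1),\\
L_1={}&-(4g-6\kappa)y^2+4y^2(x_3+\sigma y_3)+8Xyy_3-4y(T_2+yT_1).
\end{align*}
From \eqref{G} and \eqref{vals}, $\mu X=4N/3$ and
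\begin{equation}\label{T}
\mu T_2=(1-q)B+\frac{2qm(B+2)}{m+4},\qquad \mu T_1=\Big(\frac12-4q\Big)B-qm+\frac{3qm(B-1)}{m+1}.
\end{equation}

Substitute \eqref{vals} and \eqref{T}. The fractions with denominators $m+1$, $m+4$, $m+9$ enter $L_3+L_1$ linearly. Their contribution to $\frac{27}{16}\mu^3r_2$ is $qm$ times the terms of $J$ with the same denominators. With these fractions omitted, expansion gives the polynomial identities
\begin{align*}
-\tfrac{27}{16}\mu^3L_1&=qms\big[10(3-10q)-(7-58q)B\big],\\
-\tfrac{27}{16}\mu^3L_3&=10K^3-\tfrac52HK^2+q\Pi .
\end{align*}
For the second, it is convenient to eliminate $m$ by $3qm=(1+2q)B-8q-K$. Adding the three contributions gives \eqref{r2}.
\end{proof}

\begin{lemma}\label{sign}
If $m>0$, $0\le\rho=q(m+4)<1$ and $K>0$, then the right side of \eqref{r2} is positive.
\end{lemma}

\begin{proof}
The condition $K>0$ implies $B>0$. If $q=0$, the expression equals $15B^3/2$. So let $q>0$.

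\smallskip\noindent\emph{Step 1: the terms in $K$.} We claim that
\begin{equation}\label{Kb}
10K^3-\tfrac52HK^2\ge-\tfrac32q^3(m+2)^3 .
\end{equation}
This is clear if $H\le4K$. If $H>4K$, then $(3+5q)B<q(12m+26)<12$, so $B<4$. From $H=K+q(3m+B+2)$ we then get $H<4q(m+2)$. For fixed $H>0$, the minimum of the left side of \eqref{Kb} over $K\ge0$ is $-5H^3/216$. Since $5\cdot64/216<3/2$, the claim follows.

It remains to prove that
\[\mathcal E:=(m+9)\big[\Pi+mJ-\tfrac32q^2(m+2)^3\big]>0.\]

\smallskip\noindent\emph{Step 2: $\mathcal E$ is quadratic in $q$.} Put $P_1=(B-1)^2(B+1)$ and $P_4=(B+2)^2(B-2)$. Division by $m+1$ and $m+4$ gives
\[
(m+9)(\Pi+mJ)=S_0+qS_1+q^2S_2+\frac{72ms^2P_1}{m+1}+\frac{45msP_4}{m+4},
\]
where
\begin{align*}
S_0&=(4m+9)B^3+(18-94m)B^2+(36m^2+54m)B+54m^2+288m,\\
S_1&=(603-44m)B^3-(1746+44m)B^2+(1224+880m-72m^2)B-360m^2-1548m,\\
S_2&=-(1530+104m)B^3+(2916+498m)B^2-(432+1566m+108m^2)B\\
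&\qquad+594m^2+1172m-1440 .
\end{align*}
Using $1=(1-\rho)+q(m+4)$ and $s=(1-\rho)+q(m+1)$, we write
\begin{equation}\label{bern}
\mathcal E=(1-\rho)^2E_0+2(1-\rho)qE_1+q^2E_2 .
\end{equation}
With $\vartheta=45(2m+5)/(2m+8)\in(28,45)$, the coefficients are
\begin{align*}
E_0&=S_0+\frac{72mP_1}{m+1}+\frac{45mP_4}{m+4},\\
E_1&=(m+4)S_0+\tfrac12S_1+72mP_1+\vartheta mP_4,\\
E_2&=(m+4)^2S_0+(m+4)S_1+S_2+m(m+1)(72P_1+45P_4)-\tfrac32(m+2)^3(m+9).
\end{align*}
In the next three steps, each quadratic in $B$ that is asserted to be positive has negative discriminant.

\smallskip\noindent\emph{Step 3: $E_0>0$.} Since $P_1\ge0$, we may replace $m+1$ by $m+4$ in $E_0$. This gives
\begin{align*}
(m+4)E_0\ge{}&36Bm(m-B+2)^2+54m^3+\big[B(4B^2-22B+54)+504\big]m^2\\
&+\big[B(106B^2-246B+200)+(50B^2-380B+864)\big]m+36B^3+72B^2 .
\end{align*}
The three quadratics in the square brackets are positive.

\smallskip\noindent\emph{Step 4: $E_1>0$.} We have
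\begin{align*}
E_1={}&36Bm(m-B+2)^2+54m^3+\big[(4B+10)(B-4)^2+34B+164\big]m^2\\
&+\big[39B^3-308B^2+440B+450+\vartheta P_4\big]m+\tfrac92B(75B^2-178B+136).
\end{align*}
For $B\ge2$ we have $\vartheta P_4\ge28P_4$, so the second square bracket is at least $B(67B^2-252B+328)+226$. For $B\le2$ we have $\vartheta P_4\ge45P_4$, so it is at least $B(84B^2-218B+260)+90$. Both quadratics are positive. Hence
\begin{equation}\label{E1}
E_1>90m+\tfrac92B(75B^2-178B+136)>0 .
\end{equation}

\smallskip\noindent\emph{Step 5: $E_2$.} We have
\[E_2=36Bm^2(m-B+4)^2+\tfrac{105}{2}m^4+C_3m^3+C_2m^2+C_1m+18C_0,\]
where
\begin{alignat*}{2}
C_3&=4B^3-22B^2-18B+\tfrac{675}2&&=(4B+14)(B-\tfrac92)^2+27B+54,\\
C_2&=78B^3-472B^2+664B+387&&=(78B+35)(B-\tfrac{13}4)^2+\tfrac{1082B+277}{16},\\
C_1&=576B^3-2766B^2+3790B-874&&=(576B-174)(B-\tfrac94)^2+91B+\tfrac{55}8,\\
C_0&=57B^3-210B^2+248B-86&&=(57B-39)(B-\tfrac32)^2+\tfrac{11B+7}{4}.
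\end{alignat*}
If $B\ge7/10$, all four are positive, and \eqref{bern} gives $\mathcal E>0$.

Now let $B<7/10$. Then $C_2$ and $C_3$ are still positive. The quadratics $576B^2-2766B+3790$ and $57B^2-210B+248$ are positive, so $E_2>-(1548+874m)$. The condition $K>0$ reads $q(3m+8-2B)<B$. It gives
\[
q<\frac{B}{3m+33/5}<\frac{5B}{33},\qquad \rho=q(m+4)<\frac{20B}{33}<\frac37,
\]
and therefore $qE_2>-B(235+133m)$. On $(0,7/10)$ we have $75B^2-178B+136>48$ and $90>128B$. So \eqref{E1} yields
\[
2(1-\rho)E_1>\tfrac87B(216+128m)>B(246+146m).
\]
Thus $2(1-\rho)E_1+qE_2>0$, and again $\mathcal E>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
At the Hopf point, \eqref{r1} gives $r_1=3\kappa(1-\chi)$. If $\chi\ne1$, then $\RR'$ has the sign of $1-\chi$ for small $\tau$ and all nearby parameters. By \eqref{trans} and Section 2, this proves (i) and (ii).

If $\chi=1$, then $r_2>0$ by Lemmas \ref{formula} and \ref{sign}. So $\RR''>0$ for small $\tau$ and all nearby parameters, and $\RR(\tau)=r$ has at most two small roots. It has two positive ones when $r_1<0$ and $\min\RR<r<0$. The derivative $\RR'$ is negative at the first and positive at the second.

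These values of $(r,r_1)$ can be reached. Indeed, $\partial R/\partial\bar U=2b\neq0$, while $M$ does not depend on $\bar U$. The derivatives $\partial M/\partial a=2k(a+1)/3-1$ and $\partial M/\partial k=(a+1)^2/3$ cannot both vanish. So $R$ and $M$ vary independently. Since $K>0$, \eqref{r1} shows that $r$ and $r_1$ do too.

Finally, at $r=0$ the displacement has the sign of $-\RR(\tau)$. This decides the stability of $\bar C$.
\end{proof}

\section{Hopf bifurcations driven by $\bar U$ and global stability}

Let $\eta,\gamma>0$. The critical points are the solutions of
\[
I=R_S\bar U-f(\bar U)+c/\beta-h/d,
\]
so for each $I$ there is at least one and there are at most three. By \eqref{Rb}, if $\Theta>1$ and $M>R_H$, the Hopf points are
\begin{equation}\label{Upm}
\bar U_\pm=\frac{k(a+1)}3\pm\sqrt{\frac{k(M-R_H)}{3}} .
\end{equation}
They have the same $\chi$. At both, $dI/d\bar U=R_S-R_H>0$ and $dR/d\bar U=2b\ne0$. So $I$ can replace $\bar U$ as the parameter, and the crossing is transversal.

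The next theorem covers all the remaining cases, and also gives a range of global stability in this one.

\begin{theorem}\label{glob}
Let $\eta,\gamma>0$.
\begin{enumerate}
\item[(i)] If $\Theta\le1$, every solution of \eqref{fhr} converges to a critical point.
\item[(ii)] If $\Theta>1$ and a critical point $\bar C$ satisfies $R+3M\le4R_H$, then $\bar C$ is globally asymptotically stable for the nonlinear system.
\end{enumerate}
\end{theorem}

The functions used below have the Lur'e--Postnikov form, a quadratic form plus an integral of the nonlinearity. The combination in (ii) is suggested by Popov's frequency criterion \cite{Popov}.

\begin{proof}
In \eqref{pert}, regard $\dot u$, $\dot z_j$ and $\ddot z_j=\dot u-\eta_j\dot z_j$ as functions of the state. Set
\[
V_1=\frac{u^2}2+\frac12\sum\varepsilon_jz_j^2,\qquad V_2=-\int_0^uF+\sum\varepsilon_j\Big(uz_j-\frac{\eta_jz_j^2}2\Big).
\]
Then
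\[
\dot V_1=uF(u)-\sum\varepsilon_j\eta_jz_j^2,\qquad \dot V_2=-\dot u^2+\sum\varepsilon_j\dot z_j^2 .
\]
Since $\dot V_1<0$ outside a ball, all forward orbits are bounded.

(i) The function $V=V_2+\sum\varepsilon_j\dot z_j^2/\eta_j$ satisfies
\[
\dot V=-(1-\Theta)\dot u^2-\sum\varepsilon_j\ddot z_j^2/\eta_j^2\le0 .
\]
On a limit set each $z_j$ is affine in $t$ and bounded, hence constant. Then $u=\eta_jz_j$ is constant too. So the limit set is a connected subset of the finite set of critical points.

(ii) By \eqref{Rb},
\[
F(u)/u\le R+\frac{kb^2}{4}=\frac{R+3M}4\le R_H .
\]
Define
\[
\theta=\frac{\sum p_j\eta_j/(\eta_j^2+\omega^2)}{\omega^2\sum p_j/(\eta_j^2+\omega^2)},\qquad
\theta_j=\frac{p_j\eta_j(1+\theta\eta_j)}{\eta_j^2+\omega^2}>0,\qquad l_j=\theta_j(\eta_j^2+2\omega^2)-\theta\varepsilon_j .
\]
From \eqref{hopf} we get
\[
\sum\theta_j=\theta,\qquad \sum l_j=R_H,\qquad l_j\eta_j^2=\varepsilon_j\eta_j-\theta_j\omega^4 .
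\]
Let $Q_j=l_j\eta_jz_j^2-\theta_j\eta_j\dot z_j^2+2\theta_j\omega^2z_j\dot z_j$. Inserting $u=\dot z_j+\eta_jz_j$ and $\dot u=\ddot z_j+\eta_j\dot z_j$, one checks that
\[
\dot Q_j=l_ju^2-\theta_j\dot u^2-\varepsilon_j\eta_jz_j^2+\theta\varepsilon_j\dot z_j^2+\theta_j(\ddot z_j+\omega^2z_j)^2 .
\]
Hence $V=V_1+\theta V_2-\sum Q_j$ satisfies
\[
\dot V=-u\big(R_Hu-F(u)\big)-\sum\theta_j(\ddot z_j+\omega^2z_j)^2\le0 .
\]

Suppose that $\dot V\equiv0$ along a forward orbit. Then $u$ stays among the finitely many zeros of a nonzero polynomial, so it is constant. Thus $z_j=u/\eta_j+\mathrm{const}\cdot e^{-\eta_jt}$, and $\ddot z_j+\omega^2z_j=0$ forces $u=z_j=0$. By the invariance principle, every solution tends to the origin.

Along every other orbit, $V$ is nonincreasing, is not constant, and tends to $V(0)=0$. So $V$ is positive definite, and the origin is stable.
\end{proof}

\begin{theorem}\label{alt}
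Let $\eta,\gamma>0$, and fix all the parameters except $I$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\Theta>1$ and $M>R_H$.
\item[(b)] For some $I$, system \eqref{fhr} has a nonconstant periodic solution.
\item[(c)] For some $I$, system \eqref{fhr} has a solution that does not converge as $t\to+\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (a). Since $dR/d\bar U\ne0$ at the points \eqref{Upm}, the equation $r=\RR(\tau)$ can be solved for $\bar U$ for each small $\tau>0$. This gives (b), and (b) implies (c).

If (a) fails, then either $\Theta\le1$, or $\Theta>1$ and every critical point has $R\le M\le R_H$. In both cases Theorem \ref{glob} excludes (c).
\end{proof}

\section{Hopf bifurcations driven by $-\eta$}

As in \cite[Section 5]{DA}, keep $\Gamma=-R\ge0$ and $\gamma>0$ fixed, and let $\zeta=-\eta$ grow from $0$. Put
\[
c_1=\Gamma+\gamma,\qquad E=\gamma\Gamma+\delta,\qquad \Delta=(c_1^2+\varepsilon)^2-4c_1(c_1E+\Gamma\varepsilon),
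\]
\[
\zeta_S=\frac{\gamma\varepsilon}{E},\qquad \zeta_H=\frac{c_1^2+\varepsilon-\sqrt\Delta}{2c_1}\quad(\text{when }\Delta\ge0).
\]

\begin{theorem}
The critical point first loses stability through a transversal crossing at a Hopf point if and only if $\Delta>0$ and $\zeta_H<\zeta_S$. The crossing then occurs at $\zeta_H$ and is always supercritical. Exactly one small cycle exists for $\zeta$ slightly above $\zeta_H$, and it is asymptotically stable.
\end{theorem}

\begin{proof}
By \eqref{Ak},
\[
A_1=c_1-\zeta,\qquad A_3=E(\zeta_S-\zeta),\qquad A_0=c_1\zeta^2-(c_1^2+\varepsilon)\zeta+c_1E+\Gamma\varepsilon .
\]
All three are positive at $\zeta=0$. If $A_1=0$ then $A_0=-A_3$, so $A_1$ cannot vanish while $A_0\ge0$ and $A_3>0$. The first loss of stability is therefore through a zero eigenvalue at $\zeta_S$, unless $A_0$ changes sign earlier. It does so exactly when $\Delta>0$ and $\zeta_H<\zeta_S$.

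In that case $\mathcal P=(\lambda^2+A_2)(\lambda+A_1)$ at $\zeta_H$, with $A_1,A_2>0$. For eigenvalues $\xi\pm i\omega$ and $-\nu$ one has $A_0=-2\xi\,[(\nu-\xi)^2+\omega^2]$. The zero of $A_0$ is simple, so the crossing is transversal.

Since $\eta\gamma<0$, \eqref{const} gives $B<\rho=q(m+4)$. As $q<1/4$,
\[
K<q\big[\tfrac32(m+4)-3m-8\big]\le0 .
\]
Also $M\ge R=R_H$, so $\chi\le0$ and Theorem \ref{main}(i) applies.
\end{proof}

\section{Remarks and discussion}

\emph{Comparison with the linear criteria.} The sufficient conditions of \cite{DA} are replaced here by necessary and sufficient ones, for every $k>0$, and the bifurcating cycles are counted and their stability is determined. Moreover, Theorem \ref{lin} gives $R_H<R_S$. So the simultaneous steady and oscillatory bifurcation listed in \cite[Section 4]{DA} cannot occur when $\eta,\gamma>0$.

\emph{The planar case.} When $\eta=\gamma$, the variables $U$ and $W-Y$ satisfy a FHN system. Then $\rho=0$, $\chi=2\eta(M-\eta)/\omega^2$, and \eqref{r2} reduces to the single term $15B^3/2$. This agrees with the bound of \cite{RZ}. The content of Lemma \ref{sign} is that a second recovery rate never creates a weak focus of higher order, or a centre on the centre manifold.

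\emph{The slow current can reverse the bifurcation.} Let $\varepsilon>\eta^2$ and $\eta>0$, put $e=\eta/(\varepsilon-\eta^2)$, and let $\delta\to0$ with $d>0$ fixed. Then \eqref{hopf} and \eqref{const} give $\nu\sim\delta(d+e)$, $\rho\sim\delta e^2$ and $B\sim e\nu$. Hence
\[
\chi\longrightarrow 2e(M-\eta)\,\frac{d-e}{d+e},
\]
whereas the FHN subsystem alone has $\chi=2e(M-\eta)$.

For the classical values $M=1$, $\varepsilon=0.08$, $\beta=0.8$, the FHN value is about $1.58$, which is subcritical. The limit is about $0.13$ for $d=1$ and about $1.33$ for $d=10$. So an arbitrarily slow current with $d=1$ makes the bifurcation supercritical, consistently with the numerical continuation reported in \cite{Mondal}. By continuity, for each small $\delta$, case (iii) of Theorem \ref{main} occurs at some $d\in(1,10)$.

\emph{Global stability.} The energy $V_1$ alone gives global stability for $R+3M\le0$. Theorem \ref{glob}(ii) extends this to $R+3M\le4R_H$. At the inflection point of $f$, where $R=M$, this reaches the linear threshold. The case $M<R_H$ is closely related to Barabanov's theorem \cite{Bar} that Kalman's conjecture holds in dimension three. The proof of Theorem \ref{glob} does not use the dimension, and it applies unchanged to \eqref{pert} with any finite number of recovery variables.

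\emph{Open questions.} Theorem \ref{main} counts only the cycles near a Hopf point, and does not bound the total number of periodic orbits. We also do not know whether the bound of two persists with three or more recovery variables.

\end{document}
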